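\documentclass[a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sP}{\mathrm{P}}
\newcommand{\sE}{\mathrm{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Law of large numbers for a finite-range random walk in a dynamic random environment: the optimal mixing rate and the role of dimension}
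\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finite-range random walks on $\ZZ$ in a translation-invariant dynamic random environment, in which two space-time boxes of size $H$ at time distance $H$ have correlations at most $\phi(H)$. Under a weak ellipticity assumption, we prove the strong law of large numbers whenever $\sum_k\phi(2^k)<\infty$, in discrete and in continuous time. This was known for $\phi(H)=O(H^{-\alpha})$ with $\alpha>11$, or $\alpha>8$ for nearest-neighbor walks. We show that the summability condition is optimal, and we find the optimal rate of convergence when $\phi$ is polynomial. In every dimension $d\ge2$, we show that the law of large numbers can fail for a uniformly elliptic walk, even when $\phi$ is a stretched exponential.
\end{abstract}

\section{Introduction}

For a nearest-neighbor random walk in a static elliptic environment on $\ZZ$, ergodicity is enough for the law of large numbers (LLN), by an argument going back to \cite{Sol}. When the environment evolves in time, ergodicity is no longer enough \cite{BHT}, and one has to ask how much mixing is needed.

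A first group of results assumes that the environment forgets its past uniformly, which gives an approximate renewal structure; see \cite{CZ}, \cite{AHR}, and \cite{BV} for a refinement. Many particle systems do not mix in this way. Blondel, Hil\'ario and Teixeira \cite{BHT} assumed only that events in two boxes of size $H$, separated by a time $H$, have covariance $O(H^{-\alpha})$. For $\alpha>8$ they proved the LLN for nearest-neighbor walks on $\ZZ$ in continuous time. Allasia \cite{All} treated uniformly elliptic finite-range walks on $\ZZ$, for $\alpha>11$. Both papers bound the probability of a wrong speed at time $n$ by $O(n^{-\alpha/4})$. Other general results rest on different hypotheses: ballisticity and lateral decoupling in \cite{ABHS}, an auxiliary field with a random Markov property in \cite{ABBT}, and monotone couplings in a density parameter in \cite{CP}.

In this paper we determine what the box decoupling hypothesis can give on its own. Let $\phi(H)$ be the bound on the covariances. On $\ZZ$, we prove the LLN under the condition
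\begin{equation}\label{e:dini}
\sum_{k\ge0}\phi(2^k)<\infty .
\end{equation}
This allows every $\alpha>0$, and even $\phi(H)=(\log H)^{-1-\eta}$ with $\eta>0$. For every non-increasing $\phi$ that violates \eqref{e:dini}, we construct a counterexample. When $\phi(H)=O(H^{-\alpha})$, we replace the rate $n^{-\alpha/4}$ by $n^{-\alpha}$, which is optimal. We also weaken the ellipticity assumption of \cite{All}.

It is natural to hope for an extension to $\ZZ^d$, at least for large $\alpha$. We show that there is none: for $d\ge2$ the LLN can fail under stretched exponential decoupling. A counterexample for static, polynomially mixing environments in dimension at least $3$ was given in \cite{BZZ}; it is built from spanning trees and uses a different notion of mixing.

\paragraph{Outline of the paper.}
Section \ref{s:framework} contains the model, the four theorems and two basic tools. In Section \ref{s:speed} we state a multi-scale estimate, deduce the LLN from it, and begin its proof, which is completed in Section \ref{s:contraction}. The counterexamples on $\ZZ$ are in Section \ref{s:optimal}, and the one in higher dimension is in Section \ref{s:higher}.

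\paragraph{Conventions.}
We write $\NN=\{0,1,\dots\}$ and $\llbracket n,m\rrbracket=[n,m]\cap\ZZ$. The letters $c$ and $C$ denote positive constants that may change from line to line. In Sections \ref{ss:osc} and \ref{s:contraction} they depend only on the parameters $R$, $a$ and $\kappa$ introduced below. The notation of Sections \ref{s:optimal} and \ref{s:higher} is local to these sections.

\section{Framework}\label{s:framework}

\subsection{Setup of the problem and main results}

Let $\mathbb T$ be $\NN$ or $\RR_+$. An environment is a random field $\omega=(\omega_t(x))_{(x,t)\in\ZZ\times\mathbb T}$ with values in a measurable space $S$, with law $\sP$ and expectation $\sE$. In continuous time we take it to be jointly measurable, for instance c\`adl\`ag. Fix integers $\ell\ge0$ and $R\ge1$, and a probability kernel $p$ from $S^{\llbracket-\ell,\ell\rrbracket}$ to $\llbracket-R,R\rrbracket$.

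\begin{definition}
Given $\omega$, a walk that jumps from site $x$ at time $t$ moves to $x+e$ with probability $p(\sigma,e)$, where $\sigma=(\omega_t(x-\ell),\dots,\omega_t(x+\ell))$. In discrete time it jumps at every step, and $P^\omega_{x,t}$ denotes the law of the Markov chain $(X_{t'})_{t'\ge t}$ with $X_t=x$. In continuous time it jumps at the points of a Poisson process of rate $1$, independent of $\omega$. We write $\PP$ and $\EE$ for the law and expectation of the walk started at $(0,0)$, averaged over $\omega$.
\end{definition}

These are the walks studied in \cite{All}.

\begin{assumption}[Translation invariance]\label{a:inv}
The law of $\omega$ is invariant under shifts by elements of $\ZZ\times\mathbb T$.
\end{assumption}

A box is a product of bounded intervals of the form $[x,x')$. The separation of two boxes is the distance between their projections on the time axis.

\begin{definition}\label{d:mixing}
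Let $a>0$ and let $\phi:(0,\infty)\to[0,\infty)$ be non-increasing. We say that $\cD(a,\phi)$ holds if, for every $H\ge1$, any two boxes with sides at most $aH$ and separation at least $H$, and any two events $E$ and $E'$ determined by the environment in the first and second box respectively,
\[
\sP(E\cap E')\le \sP(E)\sP(E')+\phi(H).
\]
\end{definition}

\begin{assumption}[Weak ellipticity or monotonicity]\label{a:ell}
One of the following holds.
\begin{itemize}
\item[(E)] There are $e\in\ZZ$ and $\gamma>0$ such that $p(\sigma,e)\ge\gamma$ and $p(\sigma,e+1)\ge\gamma$ for all $\sigma$.
\item[(M)] $R=1$, and $p(\sigma,1)+p(\sigma',-1)\le1$ for all $\sigma,\sigma'$.
\end{itemize}
\end{assumption}

We call the walk uniformly elliptic if $p$ is bounded away from $0$. This is the assumption made in \cite{All}, and it implies (E).

\begin{theorem}[LLN in discrete time]\label{t:discrete}
Let $\mathbb T=\NN$. Suppose that Assumptions \ref{a:inv} and \ref{a:ell} hold, and that $\cD(a,\phi)$ holds for some $a>0$.
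\begin{itemize}
\item[(i)] If $\phi(H)\to0$ as $H\to\infty$, then $(X_n-\EE X_n)/n\to0$ in probability.
\item[(ii)] If \eqref{e:dini} holds, there is $\nu\in[-R,R]$ such that $X_n/n\to\nu$ almost surely.
\item[(iii)] If $\phi(H)=O(H^{-\alpha})$ for some $\alpha>0$, then for all $\eta>0$ and $n\ge1$,
\[
\PP\big(|X_n/n-\nu|\ge\eta\big)\le C(\eta)\,n^{-\alpha}.
\]
Moreover, there is $\beta>0$ such that $X_n=\nu n+O(n^{1-\beta})$ almost surely.
\end{itemize}
\end{theorem}

\begin{theorem}[LLN in continuous time]\label{t:continuous}
Let $\mathbb T=\RR_+$. Suppose that Assumption \ref{a:inv} holds, that $\cD(a,\phi)$ holds for some $a>0$, and that the lazy kernel $\tilde p(\sigma,e)=\frac12(p(\sigma,e)+\mathbf 1_{e=0})$ satisfies Assumption \ref{a:ell}. Then (ii) and (iii) of Theorem \ref{t:discrete} hold, with a real time $t$ in place of $n$.
\end{theorem}

The condition on $\tilde p$ is automatic when $R=1$. For general $R$, it is enough that $p(\cdot,1)$ or $p(\cdot,-1)$ be bounded away from $0$. The last two theorems concern discrete time.

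\begin{theorem}[Optimality]\label{t:optimal}
Let $a>0$. There is a uniformly elliptic kernel with $R=1$ and $\ell=0$ for which the following holds.
\begin{itemize}
\item[(i)] For every non-increasing $\phi$ with $\sum_k\phi(2^k)=\infty$, there is a translation-invariant environment satisfying $\cD(a,\phi)$ in which $X_n/n$ does not converge in law.
\item[(ii)] For every $\alpha>0$, there is a translation-invariant environment satisfying $\cD(a,CH^{-\alpha})$ in which $\nu=0$ and $\PP(X_n\ge n/4)\ge cn^{-\alpha}$ for all large $n$.
\end{itemize}
\end{theorem}

The definitions of the walk, of translation invariance and of $\cD(a,\phi)$ extend without change to $\ZZ^d$.

\begin{theorem}[Failure in higher dimension]\label{t:higher}
Let $d\ge2$. There are a translation-invariant environment on $\ZZ^d\times\NN$ with $S$ finite, and a uniformly elliptic walk with jumps in $\{-1,0,1\}^d$ and $\ell=0$, with the following properties. For every $a>0$, $\cD(a,\phi)$ holds with $\phi(H)=C(a)\exp(-H^{1/25})$. The sequence $X_n/n$ does not converge in probability, even to a random limit.
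\end{theorem}

\subsection{Examples}

The theorems apply to the environments of \cite{All}. For a new case, take a Poisson Boolean model in the space-time plane with radius distributed as $\rho$, and let $\omega_t(x)$ indicate whether $(x,t)$ is covered. Two boxes are correlated only through the balls that meet both. This gives $\cD(1,\phi)$ with $\phi(H)=C\,\sE[\rho^2\mathbf 1_{\rho\ge H/2}]$. So the LLN holds as soon as $\sE[\rho^2\log(2+\rho)]<\infty$, whereas the whole plane is covered when $\sE[\rho^2]=\infty$.

Assumption \ref{a:ell} cannot simply be removed. Let $(\xi_t)$ be independent and uniform in $\{0,1\}$. Let the walk at $(x,t)$ stay put if $\xi_{t+1}=\xi_t$, and jump by $(-1)^{x+\xi_t}$ otherwise. The field of these jumps is translation-invariant and satisfies $\cD(a,0)$. The parity of $X_t+\xi_t$ is conserved, so $X_n/n$ tends to the random limit $(-1)^{\xi_0}/2$.

\subsection{Comparison with \cite{All} and \cite{BHT}}

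The mixing hypotheses of \cite{All} are instances of $\cD(a,cH^{-\alpha})$ with $\alpha>11$, so Theorems \ref{t:discrete} and \ref{t:continuous} contain the two theorems of that paper. Theorem \ref{t:continuous} also contains the LLN of \cite{BHT} for Poisson jump times independent of the environment. We do not treat the more general jump times allowed in \cite{BHT}.

We borrow from these papers the plan of slowing the walk down with traps and threatened points, which is due to \cite{BHT}, and the use of ellipticity to make two walks coalesce before they cross, which is due to \cite{All}. The renormalization is different. Both papers use scales $L_{k+1}\approx L_k^{5/4}$ to control an upper and a lower limiting speed, and then show by contradiction that the two agree. Union bounds between such scales cost a power of $L_k$, which is why $\alpha$ has to be large. Our scales have a constant ratio, and at each step we shrink the interval of possible speeds by a constant factor.

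\subsection{Tools of the proof}

Until Section \ref{ss:continuous}, and again from Section \ref{ss:osc} on, time is discrete.

\subsubsection{Mixing property}
Set $K=\lceil 8R/a\rceil+1$. Applying $\cD(a,\phi)$ with $H=(K-1)h$ to level sets, and integrating, gives the following.

\begin{fact}\label{f:dec}
Let $h\ge1$ and $t'\ge t+Kh$. Let $f$ and $f'$ be $[0,1]$-valued functions of the environment in two boxes of width at most $8Rh$, with time ranges $[t,t+h)$ and $[t',t'+h)$ respectively. Then $\sE[ff']\le\sE[f]\,\sE[f']+\phi(h)$.
\end{fact}

\subsubsection{Ordering of two walks}
Assumption \ref{a:ell} is used only through the next lemma.

\begin{lemma}\label{l:order}
There is $\kappa\in(0,1]$ such that, for all $\omega$, all sites $z\le z'$, all $t\le t'$ and all $y\in\RR$,
\[
P^\omega_{z,t}(X_{t'}\le y)+P^\omega_{z',t}(X_{t'}\ge y)\ge\kappa .
\]
\end{lemma}

\begin{proof}
It suffices to couple walks $X$ from $z$ and $X'$ from $z'$ so that $X\le X'$ at all times with probability at least $\kappa$. Let them move together once they have met.

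Under (E), run them independently until they meet. The difference $X'-X$ changes by at most $2R$ per step, so it cannot become negative before its first visit to $\llbracket0,2R\rrbracket$. After that visit, with conditional probability at least $\gamma^{4R}$, the walk $X$ jumps by $e+1$ and $X'$ jumps by $e$ until they meet. So $\kappa=\gamma^{4R}$ works.

Under (M), the order can be reversed only if $X$ jumps by $1$ while $X'$ jumps by $-1$. These two events have total probability at most $1$, so we can couple each step to make them disjoint. Then $\kappa=1$.
\end{proof}

\subsubsection{Road map of the proof}
At level $k$ the walk is confined to speeds in $[v_k-\delta_k,v_k+\delta_k]$, up to a spatial error $s_k$, except at rare places that we call deviations. A deviation of level $k+1$ requires either two well-separated deviations of lower level, or an unlikely shortage of traps. This lets $\delta_k$ decrease geometrically for as long as it exceeds a constant multiple of $\phi(s_k)$. Under \eqref{e:dini} the $\delta_k$ are then summable, so the $v_k$ converge. To reach the exact condition \eqref{e:dini}, we need a bound on the probability of a deviation that is linear in the elapsed time, with no logarithmic loss. This is the purpose of Lemma \ref{l:osc}.

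\section{Limiting speed}\label{s:speed}

\subsection{Definitions and main result}

We suppose that $\phi(H)\to0$. Let $r$ be a large power of $2$, depending only on $R$, $a$ and $\kappa$, and set
\[
\eps=r^{-40},\qquad M=r^4 .
\]
Choose a power of two $s_0\ge\max(R,\ell)$ with $\phi(s_0)\le\eps^2R$, and define
\begin{equation}\label{e:scales}
s_k=M^ks_0,\qquad \delta_0=R,\qquad \delta_{k+1}=\max\big\{(1-r^{-2})\delta_k,\ \eps^{-2}\phi(s_{k+1})\big\},\qquad \tau_k=\frac{s_k}{\delta_k}.
\end{equation}
Since $\phi$ is non-increasing, we get by induction
\begin{equation}\label{e:basic}
\phi(s_k)\le\eps^2\delta_k,\qquad \delta_k/2\le\delta_{k+1}\le\delta_k\le R,\qquad 1\le\tau_k\le\tau_{k+1}\le2M\tau_k .
\end{equation}
Moreover $\delta_k\to0$.

\begin{definition}
Let a speed $v_k\in[-R,R]$ be given. A time interval $I$ contains a \emph{$k$-deviation} of the walk if there are $t\le t'$ in $I$ with
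\[
|X_{t'}-X_t-v_k(t'-t)|>\delta_k(t'-t)+s_k .
\]
A \emph{$k$-cell} is a set $[js_k,(j+1)s_k)\cap\ZZ$ with $j\in\ZZ$. For a $k$-cell $J$ and integers $t\ge0$, $m\ge1$, we set
\[
Q_k(J,t,m)=\max_{x\in J}P^\omega_{x,t}\big([t,t+m]\text{ contains a $k$-deviation}\big),\qquad q_k(m)=\sE[Q_k(J,t,m)].
\]
\end{definition}

By Assumption \ref{a:inv}, $q_k(m)$ does not depend on $J$ or $t$. If $h\ge s_k$, then $Q_k(J,t,h)$ depends on a box of width $s_k+2Rh+2\ell\le8Rh$. So for $t'\ge t+Kh$ and $k$-cells $J,J'$, Fact \ref{f:dec} gives
\begin{equation}\label{e:pair}
\sE\big[Q_k(J,t,h)\,Q_k(J',t',h)\big]\le q_k(h)^2+\phi(h).
\end{equation}
By the Markov property, the product on the left bounds the probability, given $\omega$, that $X_t\in J$, $X_{t'}\in J'$, and both $[t,t+h]$ and $[t',t'+h]$ contain a $k$-deviation. This holds for any starting site at time $0$.

\begin{proposition}\label{p:main}
If $r$ is large enough, there are speeds $v_k\in[-R,R]$ with $|v_{k+1}-v_k|\le2r^{-2}\delta_k$ such that, for every $k\ge0$,
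\begin{equation}\label{e:main}
q_k(m)\le\eps\,\frac m{\tau_k}\qquad\text{for all integers }1\le m\le r^3\tau_k .
\end{equation}
\end{proposition}

\subsection{Proof of Theorems \ref{t:discrete} and \ref{t:continuous}}

\subsubsection{Discrete time}
Fix $\eta\in(0,1]$. For large $n$, let $k=k(n)$ satisfy $s_k\le\eta n/2<s_{k+1}$. Then $n/\tau_k\le2M\delta_k/\eta$, which tends to $0$. We cover $[0,n)$ by at most $2M/\eta+1$ cells and apply \eqref{e:main}, to get
\begin{equation}\label{e:conc}
\sE\Big[\max_{0\le x<n}P^\omega_{x,0}\Big(\max_{t\le n}|X_t-x-v_kt|>(\delta_k+\eta/2)n\Big)\Big]\le C(\eta)\,\delta_k .
\end{equation}
As $|X_n|\le Rn$, this gives $\limsup_n\EE|X_n-\EE X_n|/n\le\eta$, which proves (i).

Now assume \eqref{e:dini}. Summing the inequality $\delta_{k+1}\le(1-r^{-2})\delta_k+\eps^{-2}\phi(s_{k+1})$ shows that $\sum_k\delta_k<\infty$. Hence $v_k$ converges to some $\nu\in[-R,R]$. Set
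\[
\pi(n,\eta)=\sE\Big[\max_{0\le x<n}P^\omega_{x,0}\Big(\max_{t\le n}|X_t-x-\nu t|>\eta n\Big)\Big].
\]
By \eqref{e:conc}, $\pi(n,\eta)\le C(\eta)\delta_{k(n)}$ for large $n$. Each value of $k$ equals $k(2^j)$ for a bounded number of $j$, so $\sum_j\pi(2^j,\eta)<\infty$. The Borel--Cantelli lemma gives $\limsup_t|X_t/t-\nu|\le2\eta$ almost surely, which proves (ii).

Finally, assume $\phi(H)=O(H^{-\alpha})$. By \eqref{e:scales} there is $\theta<1$ with $\delta_k+|v_k-\nu|\le C\theta^k$. So there is $\alpha_0>0$ such that $\pi(n,\eta)\le C(\eta)n^{-\alpha_0}$ for every $\eta$.

To improve the exponent, let $h=\lceil\eta n/(8RK)\rceil$ and cover $[0,n]$ by the intervals $[lh,(l+1)h]$. Call such an interval bad if $\max_{t\le h}|X_{lh+t}-X_{lh}-\nu t|>\eta h/4$. If all bad intervals lie among $K$ consecutive ones, then for large $n$,
\[
\max_{t\le n}|X_t-X_0-\nu t|\le\frac\eta4(n+h)+2RKh\le\eta n .
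\]
Otherwise there are two bad intervals whose indices differ by at least $K$. There are at most $C(\eta)$ choices for these indices and for the position of the walk, to precision $h$, at the start of each interval. The argument that gave \eqref{e:pair} yields
\[
\pi(n,\eta)\le C(\eta)\big(\pi(h,\eta/4)^2+\phi(h)\big).
\]
So $\alpha_0$ can be replaced by $\min(2\alpha_0,\alpha)$, for all $\eta$ simultaneously. After finitely many repetitions we obtain
\begin{equation}\label{e:rate}
\pi(n,\eta)\le C(\eta)\,n^{-\alpha}.
\end{equation}

For the last claim, let $m_k=\lfloor\theta^{-k/2}s_k\rfloor$. Then $m_k/\tau_k\le C\theta^{k/2}$ is summable. By \eqref{e:main}, almost surely, for all large $k$,
\[
\max_{t\le m_k}|X_t-\nu t|\le C\theta^km_k+s_k\le C\theta^{k/2}m_k .
\]
Since $m_k$ grows geometrically, this completes the proof of (iii).\qed

\subsubsection{Continuous time}\label{ss:continuous}
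We use the embedding of \cite{All}, applied to the lazy kernel. Let $T=(T_i)_{i\ge1}$ be a Poisson process of rate $2$ independent of $\omega$, with counting function $N_t$, and let $T_0=0$. By thinning, $X$ can be constructed by jumping according to $\tilde p$ at each time $T_i$. Then $\tilde X_i=X_{T_i}$ is the discrete-time walk with kernel $\tilde p$ in the environment $\tilde\omega_i=\omega_{T_{i+1}}$. This environment is translation-invariant, because $\omega$ is and $T$ has independent, identically distributed increments.

Let $H\ge4$. Take two boxes with sides at most $aH/4$ and separation at least $H$, with integer time ranges $\llbracket i_0,i_1\rrbracket$ and $\llbracket i_2,i_3\rrbracket$, where $i_1<i_2$. Let $E$ and $E'$ be determined by $\tilde\omega$ in these boxes. By Chernoff's bound, outside an event of probability $Ce^{-cH}$,
\[
T_{i_1+1}-T_{i_0+1}<aH/4,\qquad T_{i_3+1}-T_{i_2+1}<aH/4,\qquad T_{i_2+1}-T_{i_1+1}>H/4 .
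\]
When these inequalities hold, $\PP(E\cap E'\mid T)\le\PP(E\mid T)\PP(E'\mid T)+\phi(H/4)$. By time invariance of $\omega$, the variables $\PP(E\mid T)$ and $\PP(E'\mid T)$ depend on disjoint sets of increments of $T$, so they are independent. Therefore $\tilde\omega$ satisfies $\cD(a/4,\tilde\phi)$ with $\tilde\phi(H)=\phi(H/4)+Ce^{-cH}$.

Theorem \ref{t:discrete} gives a speed $\tilde\nu$ for $\tilde X$. Since $X_t=\tilde X_{N_t}$ and $N_t=2t+O(t^{2/3})$ almost surely, both almost sure statements follow with $\nu=2\tilde\nu$. We have $|\nu|\le R$ because $X$ jumps at rate $1$. The bound $C(\eta)t^{-\alpha}$ follows from \eqref{e:rate} with $n=\lceil3t\rceil$ and Chernoff's bound for $N_t$.\qed

\subsection{Large oscillations}\label{ss:osc}

We prove Proposition \ref{p:main} by induction. With $v_0=0$ there are no $0$-deviations, since $\delta_0=R$. From now until the end of Section \ref{s:contraction}, we suppose that $v_0,\dots,v_k$ have been constructed and that \eqref{e:main} holds at all levels $0,\dots,k$. We drop the index $k$ from $v,\delta,s,\tau$ and set
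\[
n=\lceil r^2\tau\rceil,\qquad Y_t=X_t-vt,\qquad \osc I=\max_{t,t'\in I}|Y_{t'}-Y_t| .
\]
Note that $n\le2r^2\tau$, that $r^2s\le\delta n\le2r^2s$, and that $n\ge2s$ for large $r$. The oscillation is subadditive over adjacent intervals, and is at most $2R$ times the length of the interval.

\begin{lemma}\label{l:osc}
If $r$ is large enough, then for every $k$-cell $J$ and all integers $t\ge0$ and $1\le m\le n$,
\[
\sE\Big[\max_{x\in J}P^\omega_{x,t}\big(\osc[t,t+m]>r^3s\big)\Big]\le r^9\eps^2\,\frac m\tau .
\]
\end{lemma}

\begin{proof}
We may take $t=0$ and $J=\llbracket0,s-1\rrbracket$. We may also assume $m>s$, as the event is empty otherwise. Let $\bar m\le2m$ be the least power of $2$ with $\bar m\ge m$. Throughout the proof, $h$ ranges over $\{s,2s,4s,\dots,\bar m\}$, so that $h\le4r^2\tau$.

\emph{Step 1: a level for each duration.} There can be about $\log(1/\delta)$ values of $h$, and we cannot afford an error of order $s$ for each. We therefore use lower levels for the intermediate durations. Set
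\[
\mu(h)=\max\big\{1,\min(h/s,\tau/h)\big\},\qquad i=i(h)=\big\lfloor\tfrac18\log_M\mu(h)\big\rfloor,\qquad j=j(h)=k-i .
\]
As $\mu(h)^2\le\max(1,1/\delta)\le2^k$, we have $j\ge0$. By \eqref{e:basic} and the bound on the increments of the speeds,
\[
s_j=M^{-i}s,\qquad \delta_j\le2^i\delta,\qquad |v_j-v|\le2^i\delta,\qquad \tau_j\ge M^{-2i}\tau .
\]
If $i=0$ then $h\le r^3\tau_j$, and if $i\ge1$ then $h\le M^{-8i}\tau\le\tau_j$. In both cases \eqref{e:main} applies at level $j$, and gives
\begin{equation}\label{e:lower}
q_j(h)\le\eps M^{2i}h/\tau .
\end{equation}
An interval of length at most $h$ with no $j$-deviation has oscillation at most
\[
\theta(h)=2^{i+1}\delta h+M^{-i}s .
\]
Since $M^{8i}\le\mu(h)$, summing geometric series gives
\begin{equation}\label{e:sums}
\sum_hM^{6i}\,\frac h\tau\le\sum_{h\le\tau}\Big(\frac h\tau\Big)^{1/4}+\sum_{h>\tau}\frac h\tau\le Cr^2,
\qquad
\sum_hM^{2i}\,\frac sh\le\sum_h\Big(\frac sh\Big)^{3/4}\le C .
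\end{equation}
Each value of $i$ is taken by at most $C\log r$ values of $h$, so $\sum_hM^{-i}\le C\log r$. Using $\delta h=sh/\tau$ and the first bound in \eqref{e:sums}, we conclude that
\begin{equation}\label{e:theta}
\sum_h\theta(h)\le Cr^2s .
\end{equation}

\emph{Step 2: two separated deviations.} Let $T$ be the first time at which $\osc[0,T]>r^3s$, and suppose that $T\le m$. An $h$-interval is an interval $[lh,(l+1)h]$ with $l\in\NN$. Call it marked if $lh<T$ and it contains a $j(h)$-deviation. The intersection of an unmarked $h$-interval with $[0,T]$ has oscillation at most $\theta(h)$. We claim that, for some $h$, there are two marked $h$-intervals with indices satisfying $K\le l'-l<2K$.

Suppose not. We construct intervals $[0,\bar m]=I_{\bar m}\supseteq I_{\bar m/2}\supseteq\dots\supseteq I_{s/2}$, where $I_h$ is a union of at most $2K$ consecutive $h$-intervals for each $h\ge s$. Given $I_h$, the indices of the marked $h$-intervals in it differ by less than $2K$, hence by less than $K$. So they lie among at most $K$ consecutive $h$-intervals of $I_h$, whose union we call $I_{h/2}$. Then
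\[
\osc(I_h\cap[0,T])\le\osc(I_{h/2}\cap[0,T])+2K\theta(h).
\]
The interval $I_{s/2}$ has length at most $Ks$. By \eqref{e:theta}, $\osc[0,T]\le2RKs+Cr^2s$, which is less than $r^3s$ for large $r$. This contradiction proves the claim.

\emph{Step 3: union bound.} For given $h$ there are at most $K\bar m/h$ pairs $(l,l')$. At the start of a marked interval we have $|Y_{lh}-x|\le r^3s$, so $X_{lh}$ lies in one of at most $3r^3M^i$ deterministic $j$-cells, which can be chosen independently of $x\in J$. By \eqref{e:pair} and \eqref{e:lower}, the expectation in the lemma is at most
\[
\sum_h\frac{K\bar m}h\,9r^6M^{2i}\Big(\eps^2M^{4i}\frac{h^2}{\tau^2}+\phi(s)\Big)
\le Cr^6\,\frac m\tau\Big(\eps^2\sum_hM^{6i}\frac h\tau+\frac{\phi(s)}\delta\sum_hM^{2i}\frac sh\Big).
\]
By \eqref{e:basic} and \eqref{e:sums}, this is at most $Cr^8\eps^2m/\tau$.
\end{proof}

\section{Contraction of the speeds: proof of Proposition \ref{p:main}}\label{s:contraction}

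We keep the notation of Section \ref{ss:osc}. It remains to construct $v_{k+1}$ and prove \eqref{e:main} at level $k+1$.

\subsection{Trapped points}

\begin{definition}
A point $(w,t)\in\ZZ\times\NN$ is \emph{trapped} if
\[
P^\omega_{z,t}(X_{t+n}\le w+vn)\ge\kappa/2\qquad\text{for all }z\le w .
\]
It is \emph{mirror-trapped} if $P^\omega_{z,t}(X_{t+n}\ge w+vn)\ge\kappa/2$ for all $z\ge w$.
\end{definition}

By Lemma \ref{l:order}, every point is trapped or mirror-trapped, so one of these two events has probability at least $1/2$. Reflection of space exchanges them, and preserves the induction hypothesis with the opposite speeds. We may therefore assume that
\begin{equation}\label{e:trap}
\sP\big((w,t)\text{ is trapped}\big)\ge1/2 .
\end{equation}
We then define
\begin{equation}\label{e:newv}
\bar v=v-2r^{-2}\delta,\qquad v_{k+1}=\max(\bar v,-R).
\end{equation}
The inequality defining a trapped point holds automatically for $z\le w-2Rn$. So whether $(w,t)$ is trapped depends only on the environment in $[w-4Rn,w+4Rn)\times[t,t+n)$.

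\subsection{Threatened points}

Let $u=\lfloor(v+\delta)n+s\rfloor$. This bounds from above the displacement of the walk during $n$ steps with no $k$-deviation, and $|u|\le3Rn$.

\begin{definition}
A point $(w,t)$ is \emph{threatened} if $(w+iu,t+in)$ is trapped for some $i\in\llbracket0,r-1\rrbracket$.
\end{definition}

\begin{lemma}\label{l:threat}
If $r$ is large enough, then $\sP\big((w,t)\text{ is not threatened}\big)\le5R\eps^2$.
\end{lemma}

\begin{proof}
Let $f(l)$ be the probability that none of the points $(w+iu,t+in)$ with $0\le i<l$ is trapped. This event depends on a box of width at most $8Rln$ and height $ln$. We apply Fact \ref{f:dec} to the first $l$ and the last $l$ of $(K+1)l$ such points:
\[
f((K+1)l)\le f(l)^2+\phi(s)\le\max\big\{\tfrac32f(l)^2,\,3\phi(s)\big\}.
\]
Thus $g_j=\frac32f((K+1)^j)$ satisfies $g_{j+1}\le\max\{g_j^2,5\phi(s)\}$, and $g_0\le3/4$ by \eqref{e:trap}. Since $5\phi(s)\le5R\eps^2\le1$, induction gives $g_j\le\max\{(3/4)^{2^j},5R\eps^2\}$. The largest $j$ with $(K+1)^j\le r$ satisfies $2^j\ge r^c/2$. As $\eps=r^{-40}$, the second term of the maximum dominates for large $r$.
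\end{proof}

\subsection{Delays}

Start the walk at time $0$ from a site $x\in[0,s_{k+1})$. Let $N=2r^5$, so that $Nn\ge r^3\tau_{k+1}$ by \eqref{e:basic}. We divide $[0,Nn]$ into $N$ \emph{blocks} $[ln,(l+1)n]$, and group them into $2r^4$ \emph{windows} of $r$ consecutive blocks. A block is \emph{bad} if it contains a $k$-deviation. We shall discard four events.

Let $E_1$ be the event that some block has oscillation larger than $r^3s$. If no block before the $l$-th one does, then $|Y_{ln}-x|\le2r^8s$. In that case $X_{ln}$ belongs to a cell from a deterministic family $\mathcal C_l$ of at most $5r^8$ cells of level $k$, which does not depend on $x$. Considering the first block with a large oscillation, Lemma \ref{l:osc} gives
\begin{equation}\label{e:E1}
\sE\big[\max_xP^\omega_{x,0}(E_1)\big]\le N\cdot5r^8\cdot r^9\eps^2\cdot2r^2\le Cr^{24}\eps^2 .
\end{equation}

Let $E_2$ be the event that $E_1$ fails and there are two bad blocks whose indices differ by at least $K$. Since $q_k(n)\le2r^2\eps$, inequality \eqref{e:pair} gives
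\begin{equation}\label{e:E2}
\sE\big[\max_xP^\omega_{x,0}(E_2)\big]\le N^2(5r^8)^2(4r^4\eps^2+R\eps^2)\le Cr^{30}\eps^2 .
\end{equation}

Let $E_3$ be the event that, for some window starting at a time $ln$ and some cell $[w-s,w)\cap\ZZ$ in $\mathcal C_l$, the point $(w,ln)$ is not threatened. This event depends only on $\omega$, and by Lemma \ref{l:threat},
\begin{equation}\label{e:E3}
\sP(E_3)\le Cr^{12}\eps^2 .
\end{equation}

For the last event, consider a window starting at time $t$, and let $[w-s,w)\cap\ZZ$ be the cell containing $X_t$. If $(w,t)$ is not threatened, we call the window \emph{successful} by convention. Otherwise, let $i$ be the least index such that $(w+iu,t+in)$ is trapped, and call the window successful if
\begin{equation}\label{e:success}
X_{t+in}>w+iu\qquad\text{or}\qquad X_{t+(i+1)n}\le w+iu+vn .
\end{equation}
Fix $\omega$. Success is decided by the end of the window. By the Markov property at time $t+in$, it has probability at least $\kappa/2$ given the path up to time $t$. So the number $Z$ of successes in $L$ given consecutive windows satisfies
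\[
E^\omega_{x,0}[e^{-Z}]\le\big(1-(1-e^{-1})\kappa/2\big)^L\le e^{-\kappa L/4}.
\]
Let $E_4$ be the event that, for some $L$, some $L$ consecutive windows contain fewer than $\kappa L/4-r$ successes. By Markov's inequality and a union bound, for all $\omega$ and $x$,
\begin{equation}\label{e:E4}
P^\omega_{x,0}(E_4)\le4r^8e^{-r}.
\end{equation}

\begin{lemma}\label{l:delay}
If $r$ is large enough and none of $E_1,\dots,E_4$ occurs, then $[0,Nn]$ contains no $(k+1)$-deviation.
\end{lemma}

\begin{proof}
Over a window with no bad block, the increment of $Y$ is at most $r(\delta n+s)\le(1+r^{-2})\delta rn$ in absolute value.

Suppose that such a window, starting at time $t$, is also successful. The corresponding point $(w,t)$ is threatened, because $E_1$ and $E_3$ fail. As $X_{t+in}\le X_t+iu<w+iu$, the second alternative in \eqref{e:success} holds. Hence $X_{t+rn}\le w+(r-1)u+vn$. Using $w\le X_t+s$ and $u-vn\le\delta n+s$, we find that the walk is delayed:
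\[
Y_{t+rn}-Y_t\le r(\delta n+s)-\delta n\le(1+r^{-2})\delta rn-\delta n .
\]

Since $E_1$ and $E_2$ fail, the bad blocks lie among $K$ consecutive blocks. So at most two windows contain a bad block, and every window has oscillation at most $r(\delta n+s)+Kr^3s\le Cr^3s$.

Now let $0\le t\le t'\le Nn$. The interval $[t,t']$ consists of $L\le(t'-t)/(rn)$ full windows and at most two partial ones. As $E_4$ fails, at least $\kappa L/4-r-2$ of the full windows are successful and have no bad block. Therefore, for $r\ge16/\kappa$,
\[
Y_{t'}-Y_t\le(1+r^{-2})\delta Lrn-\Big(\frac{\kappa L}4-r-2\Big)\delta n+Cr^3s\le(1-3r^{-2})\,\delta(t'-t)+Cr^3s .
\]
In the other direction, $Y_{t'}-Y_t\ge-(1+r^{-2})\delta(t'-t)-Cr^3s$. With $\bar v$ as in \eqref{e:newv}, the two bounds give
\[
|X_{t'}-X_t-\bar v(t'-t)|\le(1-r^{-2})\delta(t'-t)+Cr^3s\le\delta_{k+1}(t'-t)+s_{k+1}.
\]
Replacing $\bar v$ by $v_{k+1}$ does not increase the left-hand side, because $X_{t'}-X_t\ge-R(t'-t)$.
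\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
First let $n\le m\le r^3\tau_{k+1}$. By Lemma \ref{l:delay} and \eqref{e:E1}--\eqref{e:E4}, for large $r$,
\[
q_{k+1}(m)\le r^{31}\eps^2\le\frac\eps{2r^2}\le\eps\,\frac n{\tau_{k+1}}\le\eps\,\frac m{\tau_{k+1}} .
\]
Now let $m\le n$. Since $|v_{k+1}-v|\le\delta_{k+1}$, a $(k+1)$-deviation in $[0,m]$ forces $\osc[0,m]>s_{k+1}>r^3s$. A $(k+1)$-cell is a union of $r^4$ cells of level $k$, so Lemma \ref{l:osc} gives
\[
q_{k+1}(m)\le r^{13}\eps^2\,\frac m\tau\le2r^{17}\eps^2\,\frac m{\tau_{k+1}}\le\eps\,\frac m{\tau_{k+1}} .
\]
All the conditions imposed on $r$ involve only $R$, $a$ and $\kappa$, so the induction is complete.
\end{proof}

\section{Optimality: proof of Theorem \ref{t:optimal}}\label{s:optimal}

The environments of this section are modelled on the soup of tilted rectangles which shows, in the last section of \cite{BHT}, that ergodicity does not imply the LLN.

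\subsection{Walls}

Let $S=\{-1,0,1\}$. From $(x,t)$, the walk jumps by $\omega_t(x)$ with probability $9/10$, and otherwise makes a uniform jump in $\{-1,0,1\}$.

For $k\ge10$, let $L_k=2^k$ and $w_k=\sqrt{L_k}\le L_k/32$. The \emph{wall} of level $k$, sign $\pm$ and foot $(y,u)\in\ZZ^2$ is the set
\[
\big\{(x,t)\in\ZZ^2:\ 0\le t-u<L_k,\ \ 0\le\pm(x-y)-(t-u)/2<w_k\big\}.
\]
Given numbers $\lambda_k^\pm\in[0,1]$, we let each such wall be present independently with probability $\lambda_k^\pm L_k^{-2}$.

A box with sides at most $aH$, where $H\ge1$, meets at most $C(a)L_k(H+w_k)$ possible walls of any level $k$ with $L_k\ge H$. So the expected number of present walls with $L_k\ge H$ that meet it is at most
\begin{equation}\label{e:count}
C(a)\sum_{k:\,L_k\ge H}(\lambda_k^++\lambda_k^-)\,\frac{H+w_k}{L_k}\le C(a)\sup_{k:\,L_k\ge H}(\lambda^+_k+\lambda_k^-).
\end{equation}
In particular, each point lies in finitely many present walls. We let $\omega_t(x)$ be the sign of the highest-level present wall through $(x,t)$, and $0$ if there is none or if both signs occur at the highest level. This environment is translation-invariant.

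Consider two boxes with sides at most $aH$ and separation at least $H$. The walls that meet only the first, only the second, or both, form three independent families, and those in the third family have $L_k\ge H$. So the covariance of two events in these boxes is at most a constant times the probability that a wall of the third family is present. By \eqref{e:count}, there is $C_0=C_0(a)\ge1$ such that
\begin{equation}\label{e:wallmix}
\cD(a,\phi_0)\text{ holds, where }\phi_0(H)=C_0\sup_{k:\,L_k\ge H}(\lambda^+_k+\lambda_k^-).
\end{equation}

We say that a $+$ wall of level $k$ with foot $(y,u)$ is \emph{behind} $(x,t)$ if $0\le u-t<L_k/32$ and $2L_k/32<x-y\le3L_k/32$. There are $L_k^2/1024$ such walls.

\begin{lemma}\label{l:push}
Suppose that $\omega=1$ on a $+$ wall of level $k$ behind $(x,t)$. Then
\[
P^\omega_{x,t}\big(X_{t+l}-x\ge l/4\text{ for all }l\in\llbracket L_k/2,L_k\rrbracket\big)\ge1-CL_ke^{-cw_k}.
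\]
\end{lemma}

\begin{proof}
Let $Z_j=X_{u+j}-y-j/2$ for $0\le j\le L_k$. Then $Z_0\ge L_k/32\ge w_k$. While $Z$ is in $[0,w_k)$, its increments are independent, bounded by $3/2$, and have mean $2/5$. To become negative, $Z$ must cross this interval downwards, starting at one of at most $L_k$ times. By an exponential martingale bound, this has probability at most $CL_ke^{-cw_k}$. If it does not happen, then $X_{t+l}-x\ge l/2-7L_k/64\ge l/4$ for $L_k/2\le l\le L_k$.
\end{proof}

\subsection{Proof of the theorem}

\emph{Part (i).} Let $\lambda_k=\min(1,\phi(L_k))/C_0$, so that $\sum_k\lambda_k=\infty$. We choose successive intervals of levels $\llbracket k_m,k_m'\rrbracket$, $m\ge1$, on each of which the $\lambda_k$ sum to at least $m$. Walls with a level in the $m$-th interval have sign $(-1)^m$ and parameter $\lambda_k$, and all other parameters are $0$. By \eqref{e:wallmix}, $\cD(a,\phi)$ holds.

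Let $n_m=mL_{k_m'}$. By the left-hand side of \eqref{e:count}, we can take $k_{m+1}>k_m'$ so large that, with probability at least $1-1/m$, no wall of level $k_{m+1}$ or more meets $[-n_m,n_m]\times[0,n_m]$. Deleting these walls changes $\EE X_{n_m}/n_m$ by at most $2/m$. We work in this truncated environment, with $m$ even. Then $\omega=1$ on every present wall with a level in the $m$-th interval.

Call a time $t$ fast if $X_{t+l}-X_t\ge l/4$ for some $1\le l\le L_{k_m'}$. The position $X_t$ is independent of the walls whose foot is at time $t$ or later. So with probability at least $1-e^{-m/1024}$, some wall with a level in the $m$-th interval is present behind $(X_t,t)$. By Lemma \ref{l:push}, the probability that $t$ is not fast tends to $0$ as $m\to\infty$, uniformly in $t$.

Starting from time $0$, move from $t$ to such a time $t+l$ if $t$ is fast, and to $t+1$ otherwise, until reaching or passing $n_m$. This shows that
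\[
X_{n_m}\ge\frac{n_m}4-\frac54\,\#\{t<n_m:\ t\text{ is not fast}\}-L_{k_m'} .
\]
Hence $\EE X_{n_m}/n_m\ge1/4-o(1)$ along even $m$. Symmetrically, it is at most $-1/4+o(1)$ along odd $m$. Since $X_n/n$ is bounded, it does not converge in law.

\medskip
\emph{Part (ii).} Take $\lambda_k^+=\lambda_k^-=L_k^{-\alpha}$. By \eqref{e:wallmix} and Theorem \ref{t:discrete} the speed exists, and it is $0$ by symmetry. Given a large $n$, let $n\le L_k<2n$. Consider the event that exactly one present wall of level at least $k$ meets $[-L_k,L_k]\times[0,2L_k]$, and that it is a $+$ wall of level $k$ behind the origin. By \eqref{e:count} and independence, this event has probability at least $cL_k^{-\alpha}$. On it, Lemma \ref{l:push} gives $P^\omega_{0,0}(X_n\ge n/4)\ge1/2$.\qed

\section{Higher dimension: proof of Theorem \ref{t:higher}}\label{s:higher}

The first coordinate of the walk will store a color, which sets the drift of the second coordinate. The color is protected from the randomness of the walk by rare corrections on all scales, in the spirit of the hierarchical error correction of \cite{Cir} and \cite{Gacs}. A random shift of the whole picture hides this memory from the mixing condition.

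\subsection{The environment}

Let $b$ be a large odd integer, and set
\[
b_{-1}=b,\qquad b_{k+1}=b_k^2,\qquad T_k=\big\lceil\exp(b_k^{1/8})\big\rceil,\qquad \lambda_k=T_k^{-1/2}.
\]
We use three independent ingredients.
\begin{itemize}
\item A uniform element $\Theta$ of $\varprojlim\ZZ/2b_k\ZZ$, that is, a consistent sequence of uniform residues modulo $2b_k$, $k\ge0$.
\item Independent uniform variables $\zeta_t\in\{0,1\}$, $t\in\NN$. We set $S_t=\zeta_0+\dots+\zeta_{t-1}$.
\item Independently for each $k\ge1$ and $t\in\ZZ$, with probability $\lambda_k$, a \emph{sweep} of level $k$, which starts at $t$ and occupies the times $t,\dots,t+2b_k-1$.
\end{itemize}
Let $\Lambda_t$ be the highest level of a sweep occupying $t$, or $0$ if there is none. It is finite because $\sum_kb_k\lambda_k<\infty$.

At time $t$, an integer $x$ is a \emph{$k$-center} if $x\equiv\Theta+S_t \pmod{b_k}$. As $b_k$ is odd, every integer has a unique nearest $k$-center. A $0$-center $x$ has color $1$ if $x\equiv\Theta+S_t\pmod{2b_0}$, and color $-1$ otherwise. Every integer takes the color of its nearest $0$-center. A $k$-center is also a $j$-center for $j\le k$, and consecutive $k$-centers have opposite colors.

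For a site of $\ZZ^d$ with first coordinate $x$, the state of the environment at time $t$ is the vector $(f_1,f_2,0,\dots,0)$ defined as follows. The entry $f_2$ is the color of $x$. If $\zeta_t=1$, then $f_1=1$. If $\zeta_t=0$, then $f_1\in\{-1,0,1\}$ is the direction from $x$ to its nearest $\Lambda_t$-center. The walk jumps by this vector with probability $0.99$, and otherwise makes a uniform jump in $\{-1,0,1\}^d$.

The environment is translation-invariant, since adding an integer to $\Theta$ preserves its law. The \emph{$k$-environment} is obtained by deleting the sweeps of level greater than $k$.

\begin{lemma}
For every $a>0$, $\cD(a,\phi)$ holds with $\phi(H)=C(a)\exp(-H^{1/25})$.
\end{lemma}

\begin{proof}
We may assume that $b_k^3\le H<b_{k+1}^3$ for some $k\ge0$. Consider two time intervals of length at most $aH$ at distance at least $H$. Let $t_1$ be the last integer in the earlier one, and $t_2$ the first integer in the later one. On both intervals the environment equals the $k$-environment, outside an event of probability at most
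\[
\sum_{j>k}2\lambda_j(aH+1+2b_j)\le C(a)\exp\big(-b_{k+1}^{1/8}/3\big)\le C(a)\exp\big(-H^{1/24}/3\big).
\]

On the earlier interval, the $k$-environment is measurable with respect to the $\sigma$-algebra $\mathcal F$ generated by $\Theta$, the $\zeta_t$ with $t\le t_1$, and the sweeps starting up to time $t_1$. On the later interval, it is a function of $\Theta+S_{t_2}$ modulo $2b_k$, of the $\zeta_t$ with $t\ge t_2$, and of the sweeps starting after $t_2-2b_k\ge t_1$. The last two families are independent of $\mathcal F$ and $S_{t_2}$.

Given $\mathcal F$, the variable $S_{t_2}$ is a shifted binomial with $m\ge H-1$ trials. By Fourier inversion on $\ZZ/2b_k\ZZ$, its total variation distance from the uniform law modulo $2b_k$ is at most
\[
b_k\cos^m\big(\pi/(2b_k)\big)\le b_ke^{-m/b_k^2}\le CHe^{-H^{1/3}}.
\]
Adding the two errors proves the lemma.
\end{proof}

\subsection{Confinement near the centers}

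We condition on $\Theta$. Let $U_t$ be the first coordinate of $X_t$ minus $S_t$. In this moving frame, the centers and the colors do not depend on time. Independently at each time, and independently of the sweeps, the step of $U$ is of one of three types.
\begin{itemize}
\item With probability $0.495$, $U$ moves by one towards its nearest $\Lambda_t$-center, or stays put if it is there. We set $\chi_t=-1$.
\item With probability $0.495$, $U$ stays put. We set $\chi_t=0$.
\item With probability $0.01$, $U$ moves by at most $2$. We set $\chi_t=2$.
\end{itemize}
The \emph{$k$-walk} is the process $U$ in the $k$-environment. An \emph{initial condition} for it consists of $U_0$ and of the sweeps that start before time $0$. The position and the past sweeps together form a time-homogeneous Markov chain.

\begin{lemma}\label{l:confine}
If $b$ is large enough, the $k$-walk satisfies the following, for every $k\ge0$ and every initial condition.
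\begin{itemize}
\item[(a)] $\PP\big(\max_{t\le T_{k+1}}|U_t-U_0|>10b_k\big)\le1/2$.
\item[(b)] If $z$ is a $k$-center with $|U_0-z|\le b_k/4$, and $T_k\le t\le T_{k+1}$, then
\[
\PP\big(|U_t-z|>b_0/2\big)\le\sum_{j=0}^k\frac1{b_j}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$. Call a time active if it is occupied by a sweep of level $k$; for $k=0$, all times are active. The times in $[0,T_{k+1})$ split into maximal active and inactive runs. Every active run, except perhaps the first and the last, has length at least $2b_k$.

\emph{Step 1: a good event.} Let $G$ be the intersection of the following events, where the last two are omitted if $k=0$.
\begin{itemize}
\item[$G_1$:] For all $0\le t\le t'\le T_{k+1}$, we have $\chi_t+\dots+\chi_{t'-1}\le b_{k-1}/4-(t'-t)/4$.
\item[$G_2$:] Any $T_k$ consecutive times in $[0,T_{k+1})$ include the start of a sweep of level $k$.
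\item[$G_3$:] During each inactive run, $U$ stays within $b_k/10$ of its position at the start of the run.
\end{itemize}
Since $\chi_t+1/4$ is bounded with negative mean, $\PP(G_1^c)\le T_{k+1}e^{-cb_{k-1}}$. Also, $\PP(G_2^c)\le T_{k+1}e^{-\sqrt{T_k}}$.

To bound $\PP(G_2\setminus G_3)$, condition on the sweeps of level $k$ and assume $G_2$. An inactive run lasts at most $T_k$, and during it $U$ is a $(k-1)$-walk. Cut its path each time it has moved more than $10b_{k-1}$ from the previous cut. Each piece has displacement at most $11b_{k-1}$, so moving more than $b_k/10$ requires at least $\lfloor b_{k-1}/110\rfloor$ complete pieces. By (a) at level $k-1$ and the strong Markov property, each piece is completed within time $T_k$ with conditional probability at most $1/2$. Hence $\PP(G_2\setminus G_3)\le T_{k+1}2^{-\lfloor b_{k-1}/110\rfloor}$.

As $\log T_{k+1}\le b_{k-1}^{1/2}+1$, we conclude that, for large $b$ and all $k$,
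\begin{equation}\label{e:G}
\PP(G^c)\le\frac1{2b_k}.
\end{equation}

\emph{Step 2: the path on $G$.} Let $\rho_t\le b_k/2$ be the distance from $U_t$ to the set of $k$-centers. At active times, $\rho_{t+1}\le(\rho_t+\chi_t)^+$. Iterating this and using $G_1$, we get, whenever the times $t,\dots,t'-1$ are all active,
\begin{equation}\label{e:lindley}
\rho_{t'}\le b_{k-1}/4+\big(\rho_t-(t'-t)/4\big)^+ .
\end{equation}
In particular, $\rho\le b_{k-1}/4$ after any $2b_k$ consecutive active times.

Suppose that $|U_t-z|\le b_k/4$ for a $k$-center $z$, where either $t=0$ or $t-1$ is active. By \eqref{e:lindley} and $G_3$, the distance $\rho$ increases by at most $b_{k-1}/4$ during what remains of the current active run, by at most $b_k/10$ during the next inactive run, and by at most $b_{k-1}/4$ during the next active run. At the end of the latter, either time $T_{k+1}$ has been reached or $\rho\le b_{k-1}/4$, and the argument can be repeated. So $\rho\le2b_k/5$ throughout. Since steps have size at most $2$, the nearest $k$-center never changes, and
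\begin{equation}\label{e:stay}
|U_{t'}-z|\le2b_k/5\qquad\text{for all }t\le t'\le T_{k+1}.
\end{equation}

\emph{Step 3: proof of (a).} Until $2b_k$ consecutive active times have been completed, there are at most $4b_k$ active steps and one inactive run. On $G$, the walk moves by at most $8b_k+b_k/10$ during this period. It is then within $b_{k-1}/4$ of a $k$-center, and \eqref{e:stay} applies. The total displacement is at most $10b_k$, so (a) follows from \eqref{e:G}.

\emph{Step 4: proof of (b).} For $k=0$, (b) follows from \eqref{e:G} and \eqref{e:stay}. Let $k\ge1$, and let $A$ be the event that the times $t-T_{k-1},\dots,t-1$ are all inactive. Since $t\ge T_k\ge T_{k-1}+2b_k$, this event does not involve the initial condition, and for large $b$,
\[
\PP(A^c)\le\lambda_k(T_{k-1}+2b_k)\le\frac1{2b_k}.
\]
Let $t_1-1$ be the last active time before $t$. On $A\cap G_2$, we have $T_{k-1}\le t-t_1\le T_k$, and the $2b_k$ times before $t_1$ are non-negative and active. On $A\cap G$, \eqref{e:lindley} and \eqref{e:stay} therefore give $|U_{t_1}-z|\le b_{k-1}/4$.

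Now condition on the sweeps of level $k$, which determine $A$, $G_2$ and $t_1$, and on the history up to time $t_1$. Between $t_1$ and $t$, the process $U$ is a $(k-1)$-walk, and $z$ is a $(k-1)$-center. By (b) at level $k-1$,
\[
\PP\big(|U_t-z|>b_0/2\big)\le\PP(G^c)+\PP(A^c)+\sum_{j=0}^{k-1}\frac1{b_j}\le\sum_{j=0}^k\frac1{b_j}.\qedhere
\]
\end{proof}

\subsection{Proof of the theorem}

Let $V_n$ be the second coordinate of $X_n/n$, and let $n_k=T_k^2\le T_{k+1}$. The probability that a sweep of level greater than $k$ occupies a time in $[0,n_k]$ is at most $\sum_{j>k}\lambda_j(n_k+2b_j)$, which tends to $0$.

Suppose that $\Theta$ is such that $0$ is within $b_k/4$ of a $k$-center of color $\sigma$ at time $0$. By Lemma \ref{l:confine}(b), at each time $t\in[T_k,n_k]$ the walk sees the color $\sigma$ with probability at least $0.9$, provided that $b$ and $k$ are large. The mean increment of the second coordinate is $0.99$ times the color seen, and $T_k/n_k\to0$. So for large $k$,
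\[
\sigma\,\EE[V_{n_k}\mid\Theta]\ge1/2 .
\]

Let $F_k$ be the event that $0$ is within $b_k/4$ of a $k$-center of color $1$, and within $b_{k+1}/4$ of a $(k+1)$-center of color $-1$. The first condition restricts $\Theta$ modulo $2b_k$ to a set of density close to $1/4$. The second restricts $\Theta$ modulo $2b_{k+1}$ to an interval of density close to $1/4$, which is much longer than $2b_k$. Hence $\PP(F_k)\to1/16$. On $F_k$ we have $\EE[V_{n_k}-V_{n_{k+1}}\mid\Theta]\ge1$, so
\[
\liminf_{k\to\infty}\EE\,|V_{n_k}-V_{n_{k+1}}|\ge1/16 .
\]
The bounded sequence $(V_n)$ is thus not Cauchy in $L^1$, and does not converge in probability.\qed

\begin{remark}
The first coordinate of this walk satisfies the hypotheses of Theorem \ref{t:discrete}, yet the time average of the color that it sees does not converge. So under these hypotheses the LLN on $\ZZ$ holds even though the ergodic theorem for the environment seen from the walk can fail.
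\end{remark}

\begin{remark}
Like the hypotheses of \cite{All} and \cite{BHT}, Definition \ref{d:mixing} concerns only boxes that are separated in time, and the environment above does not mix in space. We do not know whether the LLN holds for $d\ge2$ if polynomial decoupling is also required of boxes separated in space, or if $\phi$ decays exponentially.
\end{remark}

\begin{thebibliography}{ABHS}

\bibitem[All]{All} J. Allasia. Law of large numbers for a finite-range random walk in a dynamic random environment with nonuniform mixing. arXiv:2304.03143.

\bibitem[ABBT]{ABBT} J. Allasia, R. Baldasso, O. Blondel and A. Teixeira. Random Markov property for random walks in random environments. arXiv:2409.12515.

\bibitem[ABHS]{ABHS} W. S. Arcanjo, R. Baldasso, M. R. Hil\'ario and R. S. dos Santos. Law of large numbers for ballistic random walks in dynamic random environments under lateral decoupling. arXiv:2205.00282.

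\bibitem[AHR]{AHR} L. Avena, F. den Hollander and F. Redig. Law of large numbers for a class of random walks in dynamic random environments. \emph{Electron. J. Probab.} 16 (2011), 587--617.

\bibitem[BV]{BV} S. A. Bethuelsen and F. V\"ollering. Limit laws for random walks in a dynamic path-cone mixing random environment. arXiv:2303.06756.

\bibitem[BHT]{BHT} O. Blondel, M. R. Hil\'ario and A. Teixeira. Random walks on dynamical random environments with nonuniform mixing. \emph{Ann. Probab.} 48 (2020), 2014--2051.

\bibitem[BZZ]{BZZ} M. Bramson, O. Zeitouni and M. P. W. Zerner. Shortest spanning trees and a counterexample for random walks in random environments. \emph{Ann. Probab.} 34 (2006), 821--856.

\bibitem[Cir]{Cir} B. S. Cirel'son. Reliable storage of information in a system of unreliable components with local interactions. In \emph{Locally Interacting Systems and Their Application in Biology}, Lecture Notes in Math. 653, Springer, 1978.

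\bibitem[CZ]{CZ} F. Comets and O. Zeitouni. A law of large numbers for random walks in random mixing environments. \emph{Ann. Probab.} 32 (2004), 880--914.

\bibitem[CP]{CP} G. Conchon--Kerjan and T. Palaniappan. Law of large numbers for a random walk on dynamic environments with drift. arXiv:2605.26869.

\bibitem[G\'ac]{Gacs} P. G\'acs. Reliable computation with cellular automata. \emph{J. Comput. System Sci.} 32 (1986), 15--78.

\bibitem[Sol]{Sol} F. Solomon. Random walks in a random environment. \emph{Ann. Probab.} 3 (1975), 1--31.

\end{thebibliography}

\end{document}
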